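\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title{Antimagic labelings of regular bipartite graphs:\\
A short proof by swapping along a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with $m$ edges is \textit{antimagic} if its edges can be numbered
$1,\ldots,m$ so that no two vertices have the same sum of incident numbers.
Cranston proved that all regular bipartite graphs of degree at least 2 are
antimagic. We give a short proof of this theorem. One formula labels all edges
outside a 1-factor, and one swapping argument separates the two partite sets
modulo the degree whenever the degree is at least 4. Degrees 2 and 3 follow
from brief direct arguments.
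\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A \textit{labeling} of a graph $G$ places
the integers $1,\ldots,|E(G)|$ on the edges, each exactly once. The
\textit{sum} at a vertex is the total of the labels on its edges, and two
vertices with equal sums \textit{conflict}. A labeling without conflicts is
\textit{antimagic}, as is a graph that admits one.

A conjecture of Hartsfield and Ringel~\cite{HR} asserts that $K_2$ is the only
connected graph that is not antimagic. Alon, Kaplan, Lev, Roditty, and
Yuster~\cite{AKLRY} confirmed it for graphs of at least logarithmic minimum
degree, and Eccles~\cite{Eccles} for graphs whose average degree exceeds a large
constant. Our subject is the following theorem of Cranston~\cite{Cranston}.

\begin{theorem}\label{main}
For each $k\ge2$, all $k$-regular bipartite graphs are antimagic.
\end{theorem}

The original proof treats six cases: degrees 2, 3, 4, and 6, odd degree at least
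5, and even degree at least 8. The theorem was later extended to all regular
graphs, by labeling trails between consecutive levels of a breadth-first search.
Cranston, Liang, and Zhu~\cite{CLZ} did this for odd degree. Even degree, settled
by Chang, Liang, Pan, and Zhu~\cite{CLPZ} and by B\'erczi, Bern\'ath, and
Vizer~\cite{BBV}, also requires a theorem on covering by matchings and two-edge
paths, and an analysis of exceptional components. Recently Deng~\cite{Deng}
handled bipartite graphs of minimum degree at least 15. Deng and Yu~\cite{DY}
then handled all graphs of minimum degree at least 7, using a polynomial method,
Hall's difference theorem, and a lemma on lattice paths.

The proof below uses just one outside result, the consequence of the Marriage
Theorem that the edges of a $k$-regular bipartite graph can be partitioned into
$k$ 1-factors~\cite{Konig}. From now on, $G$ is a $k$-regular bipartite graph with
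partite sets $A$ and $B$, where $|A|=|B|=n$. We fix a 1-factor $M$ and put
$H=G-M$. The \textit{partial sum} at a vertex is the total of the labels on its
edges in $H$.

The overall plan is Cranston's. We label $H$ so that a congruence separates $A$
from $B$, and so that no labeling of $M$ can create a conflict within $A$. We then
label $M$ in the order of the partial sums in $B$. Good and bad vertices, the use
of swaps to repair bad vertices, and the use of small labels at those that
survive also come from~\cite{Cranston}. The observation that partial sums need
only agree modulo a large number, rather than be equal, is used
in~\cite{Eccles} and~\cite{DY}.

The main new step is Lemma~\ref{swap}: working modulo $k$, we can eliminate
\emph{all} bad vertices as soon as $k\ge4$. Its proof moves a defect around a
cycle, in the spirit of recoloring proofs of Brooks' Theorem. Together with
formula~\eqref{label}, it replaces the four lemmas and four separate
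constructions that \cite{Cranston} uses for $k\ge4$.

Theorem~\ref{main} is the union of Fact~\ref{two}, Theorem~\ref{large}, and
Theorem~\ref{three}. The first is well known~\cite{HR,Cranston}, and we include
the usual proof.

\begin{fact}\label{two}
If $k=2$, then $G$ is antimagic.
\end{fact}
\begin{proof}
Give each cycle of $G$ its own interval of labels $s+1,\ldots,s+\ell$, where
$\ell$ is its length. Vertices on different cycles then cannot conflict. Going
around the cycle, use the labels $s+i$ with $i$ odd in increasing order, and then
those with $i$ even in decreasing order. The sums exceed $2s$ by the distinct
numbers $3$, $2\ell-1$, and $i+(i+2)$ for $1\le i\le \ell-2$.
\end{proof}

\section{Regular bipartite graphs with degree at least 4}

The definitions and the first lemma of this section apply to every $k\ge3$.

A \textit{coloring} gives each edge $e$ of $H$ a color $c(e)\in\{1,\ldots,k-1\}$
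so that each color appears exactly once at each vertex of $A$. Colors may repeat
at vertices of $B$. Let $K=1+2+\cdots+(k-1)$. A vertex of $B$ is \textit{bad} if
the colors on its edges add up to $K$ modulo $k$, and \textit{good} otherwise.

We turn a coloring into labels as follows. Let $N$ be whichever of $n$ and $n+1$
is odd, and let $\res{x}$ be the element of $\{1,\ldots,N\}$ congruent to $x$
modulo $N$. Put
\[
(m_1,\ldots,m_{k-1})=
\begin{cases}
(1,-1,\ \ldots,\ 1,-1) & \text{if $k$ is odd,}\\
(1,1,-2,\ \ 1,-1,\ \ldots,\ 1,-1) & \text{if $k$ is even,}
\end{cases}
\]
where for $k=4$ the list is just $(1,1,-2)$. These numbers add up to 0 and are
coprime to $N$. Each map $i\mapsto\res{m_ri}$ permutes $\{1,\ldots,N\}$ and fixes
$N$, so it also permutes $\{1,\ldots,n\}$. Given a coloring and an ordering
$a_1,\ldots,a_n$ of $A$, we give the edge of color $r$ at $a_i$ the label
\begin{equation}\label{label}
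k\res{m_ri}-r.
\end{equation}
The edges of color $r$ receive $k-r,2k-r,\ldots,nk-r$, each once. Hence no label
is repeated, and the labels left for $M$ are exactly $k,2k,\ldots,nk$.

\begin{lemma}\label{formula}
Let $k\ge3$, label $H$ by \eqref{label}, and place $k,2k,\ldots,nk$ on $M$ in any
order. Then no two vertices of $A$ conflict, and no good vertex conflicts with a
bad vertex or with a vertex of $A$.
\end{lemma}
\begin{proof}
Suppose that the edge of $M$ at $a_i$ has label $kj$. Since $\sum_r m_r=0$, the
number $\sum_r\res{m_ri}$ is a multiple of $N$. Thus the sum at $a_i$ is
\[
kj+k\sum_{r=1}^{k-1}\res{m_ri}-K\equiv kj-K \pmod{kN}.
\]
Different vertices of $A$ have different values of $j$, all in $\{1,\ldots,N\}$,
so their sums differ.

Modulo $k$, the sum at any vertex is minus the total of the colors on its edges
in $H$. It is therefore congruent to $-K$ at vertices of $A$ and at bad vertices,
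but not at good vertices.
\end{proof}

\begin{lemma}\label{swap}
If $k\ge4$, then some coloring has no bad vertex.
\end{lemma}
\begin{proof}
Call a coloring \textit{optimal} if it has as few bad vertices as possible.
Suppose that $x$ is bad in an optimal coloring $c$, and that $xay$ is a path in
$H$. Swapping the colors of $ax$ and $ay$ gives another coloring, and affects no
vertex of $B$ except $x$ and $y$. The two colors differ modulo $k$, so $x$ becomes
good. By optimality, \emph{$y$ becomes bad, and the new coloring is again
optimal}. Since $y$ is bad once $ay$ has received the color $c(ax)$, we have
\begin{equation}\label{forced}
c(ax)\equiv K-\sum_{uy\in E(H),\ u\ne a}c(uy)\pmod k.
\end{equation}

Now suppose that an optimal coloring has a bad vertex $x_0$. Since $H$ contains
two disjoint 1-factors, $x_0$ lies on a cycle of $H$. Let
\[
x_0\,u_1\,x_1\,\cdots\,u_t\,x_t\,a\,x_0 \qquad (t\ge1)
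\]
be a shortest cycle of $H$ through $x_0$. It has no chord in $H$, since a chord
would give a shorter cycle through $x_0$. As $a$ has degree $k-1\ge3$ in $H$, some
edge $ay$ of $H$ has its end $y$ off the cycle.

Swap the colors on the two cycle edges at $u_1$, then at $u_2$, and so on up to
$u_t$. By the first paragraph, after the $i$th swap the coloring is optimal and
$x_i$ is bad. No edge at $a$ or at $y$ ever changes color. Apply \eqref{forced} to
the path $x_0ay$ before the first swap, and to the path $x_tay$ after the last.
The right side is the same both times, so $ax_0$ and $ax_t$ have the same color.
This is impossible, because $a\in A$.
\end{proof}

\begin{theorem}\label{large}
If $k\ge4$, then $G$ is antimagic.
\end{theorem}
\begin{proof}
Take a coloring from Lemma~\ref{swap}, order $A$ arbitrarily, and label $H$ by
\eqref{label}. List $B$ as $b_1,\ldots,b_n$ with nondecreasing partial sums, and
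put the label $kj$ on the edge of $M$ at $b_j$. The sums at $b_1,\ldots,b_n$ are
then strictly increasing. All vertices of $B$ are good, so Lemma~\ref{formula}
excludes every other conflict.
\end{proof}

\section{Regular bipartite graphs with degree 3}

When $k=3$, bad vertices may be unavoidable. We keep formula~\eqref{label}, and
choose the ordering of $A$ so that the bad vertices receive the labels
$\{1,2,3\}$, $\{4,5,6\}$, and so on. This is a streamlined form of the argument
for degree 3 in~\cite{Cranston}.

\begin{theorem}\label{three}
If $k=3$, then $G$ is antimagic.
\end{theorem}
\begin{proof}
Here $K=3$, $(m_1,m_2)=(1,-1)$, and $H$ is a disjoint union of even cycles. Walk
around each cycle from a vertex of $B$, coloring the edges with the repeating
pattern $1,2,2,1$. Each vertex of $A$ sees both colors. Each vertex of $B$ sees one
color twice, and so is good, unless it is the starting vertex of a cycle whose
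length is 2 modulo 4. Such a cycle has at least three vertices in $B$. Hence the
bad vertices $b_1,\ldots,b_p$ lie on different cycles, each sees both colors, and
$p\le n/3$.

Order $A$ so that, for $1\le j\le p$, the edges of colors 1 and 2 at $b_j$ lead to
$a_j$ and $a_{N-j}$, respectively. This is possible because the $2p$ neighbors are
distinct, and the $2p$ indices are distinct elements of $\{1,\ldots,n\}$, as
$2p<N\le n+1$. Label $H$ by \eqref{label}. The two edges of $H$ at $b_j$ receive
$3j-1$ and $3j-2$.

List the good vertices as $b_{p+1},\ldots,b_n$ with nondecreasing partial sums.
For $1\le j\le n$, put the label $3j$ on the edge of $M$ at $b_j$. The sums at the
good vertices are strictly increasing. The sums at the bad vertices are $9j-3$ for
$1\le j\le p$, which are distinct and less than $3n$. The sum at each $a_i$ is at
least
\[
(3\res{i}-1)+(3\res{-i}-2)+3\ \ge\ 3N\ \ge\ 3n,
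\]
so no bad vertex conflicts with a vertex of $A$. Lemma~\ref{formula} excludes the
remaining conflicts.
\end{proof}

\end{document}
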